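# Classifying diffeological principal bundles beyond local triviality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnot–Watts and Christensen–Wu classified D-numerable principal bundles by smooth homotopy classes of maps into Milnor's space $BG$. We extend this classification to the largest possible class of bundles, for every diffeological group $G$. For regular $G$ we identify that class geometrically: a principal bundle can be classified if and only if it admits a connection. Local triviality is not required. Our classifying spaces depend on a cardinal, and we prove that this is unavoidable. We also construct universal connections, and show that the Magnot–Watts connection is not universal.

## 1. Introduction

Throughout, $G$ is a diffeological group, "space" means diffeological space, and "bundle" means diffeological principal $G$-bundle. We write $[X,Y]$ for the set of smooth homotopy classes of smooth maps.

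### Previous results

A bundle is *D-numerable* if it is trivial over the members of an open cover that has a subordinate locally finite smooth partition of unity.

Magnot and Watts [MW, Theorem 3.6] proved that $[X,BG]$ is the set of isomorphism classes of D-numerable bundles over $X$, provided $X$ is Hausdorff, second countable and smoothly paracompact. Christensen and Wu [CW, Theorem 5.10] removed all hypotheses on $X$, using a finer diffeology on $BG$. To my knowledge theirs is the strongest classification by homotopy classes so far. Magnot's recent spherical model [Mag] classifies the same bundles. More general bundles have been described in other terms: by cocycles and stacks [Min], and by holonomy when a connection is given [Man].

D-numerability excludes basic examples of diffeology. The irrational torus $T_\alpha=\mathbb R/(\mathbb Z+\alpha\mathbb Z)$ has no nontrivial open sets, so every D-numerable bundle over it is trivial. Neither the covering $\mathbb R\to T_\alpha$ nor the Kronecker flow $T^2\to T_\alpha$ is classified by $BG$.

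Some restriction on the bundles is necessary. Call $P\to X$ **homotopy invariant** if $f_0^*P\cong f_1^*P$ for all spaces $Y$ and all smoothly homotopic maps $f_0,f_1:Y\to X$. Not every bundle has this property [CW, §3]. Two sufficient conditions are known: D-numerability [CW, Corollary 4.14], and the existence of a connection in the sense of Iglesias-Zemmour [IZ, 8.34].

### New results

Let $\kappa\ge1$ be a cardinal. Call a bundle **$\kappa$-numerable** if its base has an open cover, with a subordinate locally finite smooth partition of unity, over each member of which the bundle is pulled back from a homotopy invariant bundle whose base has at most $\kappa$ points. Thus $1$-numerable means D-numerable.

**Theorem A.** *For every $G$ and $\kappa$ there is a bundle $E_\kappa G\to B_\kappa G$, with smoothly contractible total space, such that for every space $X$ pullback is a natural bijection*
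$$[X,B_\kappa G]\;\cong\;\{\kappa\text{-numerable bundles over }X\}/\cong .$$
*Every $\kappa$-numerable bundle is homotopy invariant. In particular, if $|X|\le\kappa$, then*
$$[X,B_\kappa G]\;\cong\;\{\text{homotopy invariant bundles over }X\}/\cong .$$

The case $\kappa=1$ is the theorem of Christensen and Wu. For $\kappa=\mathfrak c=|\mathbb R|$, the second bijection applies to all second countable manifolds, the spaces of smooth maps between them, and all their subspaces and quotients.

Call a bundle **classifiable** if it is a pullback of some bundle $E\to B$ with the following property: for every space $Y$, two maps $f_0,f_1:Y\to B$ are homotopic if and only if $f_0^*E\cong f_1^*E$.

**Theorem B.** *Consider the following conditions on a bundle $P$.*

* (a) *$P$ is classifiable.*
* (b) *$P$ is homotopy invariant.*
* (c) *$P$ admits a connection $1$-form.*
* (d) *$P$ admits a connection in the sense of Iglesias-Zemmour.*

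*For every $G$ we have* (d) ⇒ (a) ⇔ (b) ⇒ (c). *If $G$ is regular, all four conditions are equivalent. Without regularity,* (c) ⇒ (b) *can fail.*

The new implications are (b) ⇒ (a) and (b) ⇒ (c). For regular $G$, the latter gives the converse of Iglesias-Zemmour's theorem, and for $|X|\le\kappa$ we obtain
$$[X,B_\kappa G]\;\cong\;\{\text{bundles over }X\text{ that admit a connection}\}/\cong .$$

By Theorem B, no classification by homotopy classes that is valid over all spaces can reach a bundle missed by Theorem A. The next result shows that the cardinal cannot be removed. Call $G$ *indiscrete* if every map from an open subset of a Euclidean space to $G$ is a plot.

**Theorem C.** *There is a single bundle of which every homotopy invariant bundle is a pullback if and only if $G$ is indiscrete. In that case all bundles are trivial.*

Magnot and Watts ask whether every connection is pulled back from their connection on $EG$ [MW, Question 3]. The answer is no, but our spaces do carry universal connections in the sense of Narasimhan and Ramanan [NR].

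**Theorem D.**

1. *Let $G$ be regular. Then $E_\kappa G$ can be chosen with a connection form $\omega$ having the following property. For every bundle $P\to X$ with $|X|\le\kappa$ and every connection form $\eta$ on $P$, there is a smooth equivariant map $F:P\to E_\kappa G$ with $F^*\omega=\eta$. Any two such maps are joined by an equivariant homotopy $H$ with $H^*\omega=\mathrm{pr}_P^*\eta$.*
2. *The trivial $\mathbb R$-bundle over the Hilbert space $\ell^2$ has a connection form that is not a pullback of the Magnot–Watts connection. This base is Hausdorff, second countable and smoothly paracompact.*

### Sources of the methods

Infinite joins are due to Milnor [Mi]. Their use for general $G$-spaces is familiar from classifying spaces for families [tD]. Theorem 3.1 is a smooth equivariant analogue of the local-to-global theorems of Hurewicz [Hu] and Dold [Do].

Differentiating parallel transport to obtain a connection form is classical when the transport respects concatenation and reparametrization; see [SW]. The point of Proposition 5.1 is that neither property is needed.

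## 2. Conventions and transports

We use the basic notions of [IZ]. "Open" refers to the D-topology. We put $\operatorname{Paths}(X)=C^\infty(\mathbb R,X)$, with the functional diffeology. A homotopy is a smooth map on $Y\times\mathbb R$, whose ends are at $0$ and $1$.

Fix a smooth nondecreasing function $\beta:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. Homotopies can be concatenated after reparametrizing by $\beta$.

A bundle is a subduction $\pi:P\to X$ whose fibres are the orbits of a free smooth right $G$-action, such that the division map
$$\delta:P\times_XP\to G,\qquad p\,\delta(p,q)=q,$$
is smooth. This agrees with the definitions in [MW] and [CW], by [IZ, 8.11, 8.13]. A *$G$-map* is a smooth equivariant map. We use two standard facts.

* A $G$-map of bundles $P\to P'$ covers a smooth map $f$ of the bases and induces an isomorphism $P\cong f^*P'$ [IZ, 8.13].
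* Every plot $\mathbb R^n\to X$ lifts to $P$ [IZ, 8.19].

A pullback of a homotopy invariant bundle is clearly homotopy invariant.

**Definition.** A *transport* on $P\to X$ assigns to each $\gamma\in\operatorname{Paths}(X)$ an equivariant map $T_\gamma:P_{\gamma(0)}\to P_{\gamma(1)}$, such that $(\gamma,p)\mapsto T_\gamma p$ is smooth on $\mathrm{ev}_0^*P$, and $T_\gamma=\mathrm{id}$ for constant $\gamma$.

No compatibility with concatenation or reparametrization is assumed.

**Lemma 2.1.** *A bundle is homotopy invariant if and only if it has a transport.*

*Proof.* The maps $\mathrm{ev}_0,\mathrm{ev}_1:\operatorname{Paths}(X)\to X$ are homotopic, via evaluation. An isomorphism $\mathrm{ev}_0^*P\to\mathrm{ev}_1^*P$ gives maps $T'_\gamma$ with all the required properties except the last. Let $\bar x$ denote the constant path at $x$. Then $T_\gamma=T'_\gamma\circ(T'_{\overline{\gamma(0)}})^{-1}$ is a transport.

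Conversely, let $T$ be a transport and $H$ a homotopy from $f_0$ to $f_1$. Then $(y,p)\mapsto(y,T_{H(y,\cdot)}p)$ is a $G$-map $f_0^*P\to f_1^*P$ over $Y$, hence an isomorphism. ∎

A plot of $\operatorname{Paths}(\coprod X_\lambda)$ lies locally in a single $\operatorname{Paths}(X_\lambda)$. So Lemma 2.1 shows that a disjoint union of homotopy invariant bundles is homotopy invariant.

By a *partition* of $X$ we mean a sequence $(\rho_i)_{i\ge1}$ of smooth functions $X\to[0,1]$ with sum $1$, such that locally along each plot all but finitely many vanish identically. As in [CW, Lemma 4.2], we associate to it
$$U_i=\{\rho_i>0\},\qquad u_i=\frac{\rho_i}{\sum_j\rho_j^2},\qquad \mu_i=\frac{\beta(u_i)}{\sum_j\beta(u_j)}. \tag{1}$$
Since $\sum_j\rho_j^2\le\max_j\rho_j$, we have $\max_i u_i\ge1$ everywhere. Hence $(\mu_i)$ is a well-defined partition, and
$$\operatorname{supp}\mu_i\subset\{u_i\ge\tfrac13\}\subset U_i.$$
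These supports are locally finite in the D-topology. Indeed, if $\rho_i(x)=0$ for all $i>N$, then all $\mu_i$ with $i>N$ vanish on the open neighbourhood $\{\sum_{i>N}u_i<\frac13\}$ of $x$.

## 3. Homotopy invariance is a local property

**Theorem 3.1.** *Let $P\to X$ be a bundle and $(\rho_i)$ a partition of $X$. If every $P|_{U_i}$ is homotopy invariant, then so is $P$.*

*Proof.* Choose a transport $T^i$ on each $P|_{U_i}$, and use the notation (1). We cut every path into pieces that lie in the sets $U_i$, with cutting times that depend smoothly on the path.

*Step 1: a smooth step size.* For $\gamma\in\operatorname{Paths}(X)$ put
$$J(\gamma)=\int_0^1\sum_i\big((u_i\circ\gamma)'(t)\big)^2\,dt,\qquad h(\gamma)=\frac1{16\,(1+J(\gamma))}.$$
Let $v\mapsto\gamma_v$ be a plot of $\operatorname{Paths}(X)$. By compactness, locally in $v$ only finitely many of the functions $u_i(\gamma_v(t))$ are nonzero for $t$ near $[0,1]$. Hence $J$ and $h$ are smooth.

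If $a,t\in[0,1]$ and $|t-a|\le h(\gamma)$, the Cauchy–Schwarz inequality gives
$$|u_i(\gamma(t))-u_i(\gamma(a))|\le\sqrt{h(\gamma)J(\gamma)}<\tfrac14 .$$
For such $a$ and $t$ we therefore have
$$u_i(\gamma(a))>\tfrac14\ \Longrightarrow\ \gamma(t)\in U_i. \tag{2}$$

*Step 2: the subdivision.* Let $L=\max\beta'$. For integers $k,i\ge0$ define smooth functions of $\gamma$ by
$$a_k=\beta\big(k\,h(\gamma)/L\big),\qquad a_{k,i}=a_k+(a_{k+1}-a_k)\sum_{j=1}^{i}\mu_j(\gamma(a_k)).$$
Then $a_0=0$, $\ 0\le a_{k+1}-a_k\le h(\gamma)$, and $a_{k,i}\in[a_k,a_{k+1}]$. For $i\ge1$ let
$$\gamma_{k,i}(t)=\gamma\big(a_{k,i-1}+\beta(t)(a_{k,i}-a_{k,i-1})\big).$$
This path depends smoothly on $\gamma$.

*Step 3: transport along one piece.* Define $S_{k,i}(\gamma):P_{\gamma(a_{k,i-1})}\to P_{\gamma(a_{k,i})}$ by
$$S_{k,i}(\gamma)=\begin{cases}T^i_{\gamma_{k,i}}&\text{if }u_i(\gamma(a_k))>\frac14,\\[2pt] \mathrm{id}&\text{if }u_i(\gamma(a_k))<\frac13.\end{cases}$$
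In the first case $\gamma_{k,i}$ is a path in $U_i$, by (2). In the second case $\mu_i(\gamma(a_k))=0$, so $a_{k,i-1}=a_{k,i}$ and $\gamma_{k,i}$ is constant. Thus both formulas make sense, and they agree when both apply. The two conditions define an open cover of $\operatorname{Paths}(X)$, so $S_{k,i}(\gamma)p$ is smooth in $(\gamma,p)$.

*Step 4: composition.* Locally along any plot of $\operatorname{Paths}(X)$, the function $h$ is bounded away from $0$. So locally there is an $N$ such that $a_k=1$ for $k\ge N$, and $\mu_i\circ\gamma=0$ on $[0,1]$ for $i>N$. Then $a_{k,N}=a_{k+1,0}$, and $S_{k,i}=\mathrm{id}$ whenever $k\ge N$ or $i>N$.

Let $T_\gamma:P_{\gamma(0)}\to P_{\gamma(1)}$ be the composite of the maps $S_{k,i}(\gamma)$ for $0\le k<N$ and $1\le i\le N$, applied in lexicographic order. It does not depend on $N$. It is equivariant, and it is smooth because locally along each plot it is a fixed finite composite of smooth maps. For constant $\gamma$ every factor is the identity. So $T$ is a transport, and Lemma 2.1 applies. ∎

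For trivial $P|_{U_i}$, this argument also gives the homotopy invariance theorem of [CW] without the zero-detecting functional used there.

## 4. The classifying spaces

Let $Q$ be the total space of a nonempty bundle. Let $E(Q)$ be the set of finite formal sums
$$\sum_{i\ge1}t_i\,q_i[i],\qquad t_i\ge0,\quad\sum t_i=1,\quad q_i\in Q.$$
Here $[i]$ marks the $i$-th slot, and terms with coefficient $0$ are discarded. The plots are the maps locally of the form $v\mapsto\sum_{i\le N}t_i(v)q_i(v)[i]$, with $t_i$ smooth and $q_i$ plots of $Q$. The diagonal action of $G$ is smooth and free. Put $B(Q)=E(Q)/G$.

**Lemma 4.1.** *$E(Q)\to B(Q)$ is a bundle. It is homotopy invariant if $Q$ is.*

*Proof.* The coordinates $t_i$ descend to a partition of $B(Q)$. On the open set $\{t_i>0\}$, the coordinate $q_i$ is a $G$-map to $Q$. There the division map is $\delta(z,z')=\delta_Q(q_i(z),q_i(z'))$, which is smooth. So $E(Q)$ is a bundle, and over $\{t_i>0\}$ it is a pullback of $Q$. Now apply Theorem 3.1. ∎

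The next lemma is the usual even–odd argument for infinite joins; compare [MW], [CW] and [Mag].

**Lemma 4.2.** *Any two $G$-maps $F_0,F_1:P\to E(Q)$ are equivariantly homotopic. The space $E(Q)$ is contractible.*

*Proof.* Put $b_n(s)=\beta(n(n+1)s-n)$. Then
$$\operatorname{supp}b_n\subset(\tfrac1{n+1},\infty),\qquad \operatorname{supp}(1-b_n)\subset(-\infty,\tfrac1n).$$
For $j=0,1$ define
$$R^j_s\Big(\sum_n t_nq_n[n]\Big)=\sum_n\Big((1-b_n(s))\,t_nq_n[n]+b_n(s)\,t_nq_n[2n+j]\Big).$$
A slot $m=2n+j$ receives two terms, with factors $1-b_m$ and $b_n$. Since $m\ge n+1$, these functions have disjoint supports. Near any $s$, one of them therefore vanishes identically. Locally along a plot only finitely many $n$ occur, so $R^j$ is a well-defined smooth equivariant homotopy.

We have $R^j_0=\mathrm{id}$. The map $R^0_1$ uses only even slots, and $R^1_1$ uses only odd slots. Hence
$$(1-\beta(s))\,R^0_1F_0+\beta(s)\,R^1_1F_1$$
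is an equivariant homotopy from $R^0_1F_0$ to $R^1_1F_1$. Concatenation gives $F_0\simeq F_1$.

Finally, fix $q\in Q$. The homotopy $(1-\beta(s))R^0_1+\beta(s)\,q[1]$ joins $R^0_1$ to a constant map. ∎

Say that $P\to X$ is *of type $Q$* if there are a partition $(\rho_i)$ of $X$ and $G$-maps $f_i:P|_{U_i}\to Q$.

**Proposition 4.3.** *If $Q$ is homotopy invariant, then for every $X$ pullback of $E(Q)$ is a natural bijection from $[X,B(Q)]$ to the isomorphism classes of bundles of type $Q$ over $X$.*

*Proof.* The bundle $E(Q)$ is of type $Q$, and so are its pullbacks. By Lemma 4.1 the map is well defined on homotopy classes. It is clearly natural.

Suppose $f_0^*E(Q)\cong f_1^*E(Q)$, and call this bundle $P$. Then $f_0$ and $f_1$ are covered by $G$-maps $P\to E(Q)$. The homotopy of Lemma 4.2 descends to a homotopy $f_0\simeq f_1$. This proves injectivity.

Let $P$ be of type $Q$. With $\mu_i$ as in (1), put
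$$F(p)=\sum_i\mu_i(\pi p)\,f_i(p)[i].$$
Near a given point of a plot of $P$, only finitely many indices $i$ occur. If the point lies over $U_i$, then $f_i$ is smooth nearby. If it does not, then $\mu_i$ vanishes nearby and we may replace $f_i$ by a constant. So $F$ is a $G$-map, and $P$ is a pullback of $E(Q)$. ∎

**Proof of Theorem A.** The isomorphism classes of homotopy invariant bundles whose base has at most $\kappa$ points form a set. Let $Q_\kappa=\coprod_\lambda P_\lambda$ be a disjoint union of representatives. It is homotopy invariant. Define
$$E_\kappa G=E(Q_\kappa),\qquad B_\kappa G=B(Q_\kappa).$$
We check that being of type $Q_\kappa$ is the same as being $\kappa$-numerable.

Let $P$ be $\kappa$-numerable. By [CW, Lemma 4.3], a locally finite smooth partition of unity can be replaced by a countable one, each of whose sets $\{\rho_i>0\}$ is a disjoint union of open sets contained in members of the original cover. Over each of these open sets $P$ has a $G$-map to $Q_\kappa$. So $P$ is of type $Q_\kappa$.

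Conversely, a $G$-map $P|_{U_i}\to Q_\kappa$ splits $U_i$ into disjoint open sets $U_{i,\lambda}$ over which $P$ is pulled back from $P_\lambda$. The supports of the $\mu_i$ are locally finite and lie in $U_i$. Hence the functions $\mu_i\cdot 1_{U_{i,\lambda}}$ form a locally finite smooth partition of unity subordinate to $(U_{i,\lambda})$.

Proposition 4.3 now gives the first bijection, and Lemma 4.2 gives contractibility. Every $\kappa$-numerable bundle is a pullback of $E_\kappa G$, so it is homotopy invariant by Lemma 4.1. If $|X|\le\kappa$, every homotopy invariant bundle over $X$ is $\kappa$-numerable, using the cover $\{X\}$. ∎

By the Yoneda lemma, the first bijection determines $B_\kappa G$ up to smooth homotopy equivalence.

**Remark 4.4 (arbitrary bundles).** Two bundles over $X$ are *concordant* if they are isomorphic to the two ends of a bundle over $X\times\mathbb R$. Let $\kappa\ge\mathfrak c$, and let $Q$ be a disjoint union of representatives of *all* bundles whose base has at most $\kappa$ points. Then, for $|X|\le\kappa$, the set $[X,B(Q)]$ is the set of concordance classes of all bundles over $X$.

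Indeed, every bundle over $X$ or $X\times\mathbb R$ maps to $Q$, and hence to $E(Q)$. Homotopic maps have concordant pullbacks. Conversely, a concordance between $f_0^*E(Q)$ and $f_1^*E(Q)$ is pulled back along some homotopy $H$, and Lemma 4.2 gives $f_0\simeq H_0\simeq H_1\simeq f_1$.

## 5. Homotopy invariance and connections

### Definitions

Let $V$ be a diffeological vector space. A $V$-valued $1$-form $\eta$ on a space assigns to each plot $p$ with domain $U\subset\mathbb R^n$ a smooth map $p^*\eta:U\times\mathbb R^n\to V$, linear in the second variable, such that
$$(p\circ F)^*\eta\,(y,v)=p^*\eta\,(F(y),DF_y v)$$
for every smooth map $F$ from a Euclidean domain to $U$.

As in [MW], let $\mathfrak g=T_eG$ be the internal tangent space, and let $\theta$ be the left Maurer–Cartan form. We use only that $\mathfrak g$ is a diffeological vector space with a smooth linear $G$-action $\mathrm{Ad}$, and that
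$$(kg)^*\theta=\mathrm{Ad}_{g^{-1}}\,k^*\theta+g^*\theta \tag{3}$$
for plots $k,g:U\to G$. So for a Lie group modelled on a locally convex space, one may equally take its usual Lie algebra and Maurer–Cartan form.

A *connection form* on $P$ is a $\mathfrak g$-valued $1$-form $\omega$ such that
$$(pg)^*\omega=\mathrm{Ad}_{g^{-1}}\,p^*\omega+g^*\theta \tag{4}$$
for all plots $p:U\to P$ and $g:U\to G$. This combines the usual equivariance and normalization conditions.

The group $G$ is *regular* if for each $\xi\in C^\infty(\mathbb R,\mathfrak g)$ there is a unique $k\in C^\infty(\mathbb R,G)$ with $k(0)=e$ and $k^*\theta=\xi\,dt$, and the map $\xi\mapsto k$ is smooth. This is the usual condition ([KM, §38], [MW, Definition 2.13]), up to inverting $k$ and rescaling the interval. Examples are Banach Lie groups, diffeomorphism groups of compact manifolds, irrational tori and discrete groups.

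A *connection in the sense of Iglesias-Zemmour* [IZ, 8.32] is a smooth map $(c,s)\mapsto\Theta(c,s)$. Here $c$ is a path in $P$ defined on an open interval containing $s$, and $\Theta(c,s)$ is a path with the same domain and the same projection to $X$. It must satisfy
$$\Theta(c,s)(s)=c(s),\qquad \Theta(cg,s)=\Theta(c,s)\,g(s),\qquad \Theta(c\circ f,s)=\Theta(c,f(s))\circ f,$$
for paths $g$ in $G$ and smooth maps $f$ between intervals. The remaining axiom, $\Theta(\Theta(c,s),s)=\Theta(c,s)$, follows from the first two identities.

### Every transport has a derivative

**Proposition 5.1.** *For any diffeological group $G$, every homotopy invariant bundle admits a connection form.*

*Proof.* Let $T$ be a transport on $P$. Define a smooth map
$$\tau:\operatorname{Paths}(P)\to G,\qquad \tau(c)=\delta\big(T_{\pi\circ c}\,c(0),\;c(1)\big).$$
Since $T$ is equivariant, for every path $g$ in $G$ we have
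$$\tau(cg)=g(0)^{-1}\,\tau(c)\,g(1). \tag{5}$$

For a plot $p:U\to P$, with $U\subset\mathbb R^n$, put
$$\Phi_p(u,w)=\tau\big(t\mapsto p(u+\beta(t)w)\big).$$
This is a plot of $G$, defined on an open neighbourhood of $U\times\{0\}$ in $U\times\mathbb R^n$. Set
$$\omega_p(u,v)=\Phi_p^*\theta\,\big((u,0),(0,v)\big).$$
This is smooth in $(u,v)$ and linear in $v$. It is the value of $\theta$ on the curve $\varepsilon\mapsto\Phi_p(u,\varepsilon v)$ at $\varepsilon=0$.

*The maps $\omega_p$ define a $1$-form.* Let $F$ be a smooth map into $U$. Fix $y$ and $v$, and put $u=F(y)$ and $w=DF_yv$. By Taylor's formula,
$$F(y+sv)=u+sw+s^2r(s),$$
with $r$ smooth near $0$. Since $\beta$ is bounded,
$$\Psi(\varepsilon,\zeta)=\tau\Big(t\mapsto p\big(u+\varepsilon\beta(t)w+\zeta\,\beta(t)^2\,r(\varepsilon\beta(t))\big)\Big)$$
is a plot of $G$ defined near $(0,0)\in\mathbb R^2$. By construction,
$$\Phi_{p\circ F}(y,\varepsilon v)=\Psi(\varepsilon,\varepsilon^2),\qquad \Phi_p(u,\varepsilon w)=\Psi(\varepsilon,0).$$
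The curves $(\varepsilon,\varepsilon^2)$ and $(\varepsilon,0)$ have the same velocity at $0$. Hence
$$\omega_{p\circ F}(y,v)=\Psi^*\theta\,\big((0,0),(1,0)\big)=\omega_p(u,w).$$
So there is a $1$-form $\omega$ on $P$ with $p^*\omega=\omega_p$ for all plots $p$.

*The form $\omega$ is a connection form.* For a plot $g:U\to G$, equation (5) gives
$$\Phi_{pg}(u,\varepsilon v)=g(u)^{-1}\,\Phi_p(u,\varepsilon v)\,g(u+\varepsilon v).$$
Evaluate $\theta$ on this curve at $\varepsilon=0$. The first factor is constant, so (3) yields
$$\omega_{pg}(u,v)=\mathrm{Ad}_{g(u)^{-1}}\,\omega_p(u,v)+g^*\theta\,(u,v).$$
This is (4). ∎

### Proof of Theorem B

**(a) ⇔ (b).** A bundle $E$ as in the definition of "classifiable" is homotopy invariant, and so are its pullbacks. The converse is Theorem A with $\kappa\ge|X|$.

**(b) ⇒ (c)** is Proposition 5.1.

The next two implications are known ([IZ, 8.34] and [MW, Proposition 4.12]). We include the short proofs.

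**(d) ⇒ (b).** Put $T_\gamma p=\Theta(c,0)(1)$, where $c$ is any lift of $\gamma$ with $c(0)=p$. By the second identity for $\Theta$, this is independent of $c$ and equivariant. By the third, applied with $f\equiv0$, it is the identity for constant $\gamma$.

For smoothness, take a plot $v\mapsto(\gamma_v,p_v)$ with domain $\mathbb R^n$. Lift the map $(v,t)\mapsto\gamma_v(t)$ to a plot $c_v(t)$ of $P$. After replacing $c_v$ by $c_v\,\delta(c_v(0),p_v)$, we have $T_{\gamma_v}p_v=\Theta(c_v,0)(1)$, which is smooth in $v$. So $T$ is a transport.

**(c) ⇒ (d) for regular $G$.** Let $c$ be a path in $P$ on an open interval $I$, and let $s\in I$. Since $I$ is diffeomorphic to $\mathbb R$, there is a unique $k_{c,s}:I\to G$ with $k_{c,s}(s)=e$ and $k_{c,s}^*\theta=c^*\omega$. Put $\Theta(c,s)=c\,k_{c,s}^{-1}$. Uniqueness, (3) and (4) give
$$k_{cg,s}=g(s)^{-1}\,k_{c,s}\,g,\qquad k_{c\circ f,s}=k_{c,f(s)}\circ f.$$
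These imply the identities required of $\Theta$.

For smoothness, note that $k_{c,s}(t)=k_{c\circ f,0}(1)$, where $f(x)=s+\beta(x)(t-s)$. The path $c\circ f$ is defined on all of $\mathbb R$ and depends smoothly on $(c,s,t)$. Regularity then shows that $k_{c,s}(t)$ does too.

**(c) does not imply (b) in general.** Let $G$ be $(\mathbb R,+)$ with all continuous maps as plots. Let $m(s,t)$ be the median of $s$, $t$ and $0$. For a curve $c$ in $G$ defined near $0$, the plot $c\circ m$ is constant on both axes and restricts to $c$ on the diagonal. By linearity, $c^*\theta$ vanishes at $0$. Hence $\theta=0$, and $\omega=0$ is a connection form on every $G$-bundle.

We now adapt an example from [CW, §3]. Let $X$ consist of two copies of $\mathbb R$ glued along $(0,\infty)$. It is contractible, by the homotopy $(x,s)\mapsto(1-\beta(s))x+\beta(s)$. The $G$-bundle with transition function $\log x$ is nontrivial, because $\log x$ is not the restriction of a difference of two continuous functions on $\mathbb R$. So this bundle is not homotopy invariant. ∎

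## 6. Proof of Theorem C

Suppose $G$ is indiscrete. Along a plot, any set-theoretic section of a bundle differs from a local smooth lift by a map into $G$, and every such map is smooth. So every section is smooth, and every bundle is pulled back from the bundle over a point.

Now suppose that $\varphi:U\to G$ is not a plot, where $U\subset\mathbb R^n$ is open. Let $E\to B$ be any bundle. We construct a homotopy invariant bundle with no $G$-map to $E$.

**Construction.** Let $S\subset U$ be the intersection of $U$ with a Bernstein set in $\mathbb R^n$. Thus neither $S$ nor $U\setminus S$ contains a nonempty compact perfect set. The image of a nonconstant path on a compact interval is such a set. So every continuous map from a ball into $S$, or into $U\setminus S$, is constant.

Choose a set $A$ of cardinality greater than that of the set of all functions $U\to E$. As sets, put $X=U\times A$ and $P=X\times G$. For $a,b\in A$ define
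$$\iota_{ab}(u)=\begin{cases}(u,a)&u\in S,\\(u,b)&u\notin S,\end{cases}\qquad\qquad \varphi_{ab}(u)=\begin{cases}\varphi(u)&a=b,\\ e&a\ne b.\end{cases}$$
Declare the plots of $X$ and of $P$ to be the maps that are locally of the respective forms
$$\iota_{ab}\circ F\qquad\text{and}\qquad\big(\iota_{ab}\circ F,\ (\varphi_{ab}\circ F)\,g\big), \tag{6}$$
where $F$ is a smooth map into $U$ and $g$ is a plot of $G$. The right action of $G$ on $P$ is free and smooth, and $P\to X$ is a subduction.

**$P$ is a bundle.** Take two plots of $P$ of the form (6) on a ball, with data $(a,b,F,g)$ and $(a',b',F',g')$, that have the same projection to $X$. Comparing first coordinates gives $F=F'$.

If $(a,b)=(a',b')$, the division map along these plots is $g^{-1}g'$. If $a\ne a'$, the image of $F$ misses $S$. If $b\ne b'$, the image of $F$ lies in $S$. In both of these cases $F$ is constant, and the division map is $g^{-1}g_0\,g'$ for a constant $g_0\in G$. So it is always smooth.

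**$P$ is homotopy invariant.** Let $G^\delta$ be $G$ with the discrete diffeology. The same construction, with the same $\varphi$, gives a $G^\delta$-bundle $P^\delta\to X$ with the same underlying set as $P$. The identity $P^\delta\to P$ is smooth.

The group $G^\delta$ is regular, with $\mathfrak g=0$, and $\omega=0$ is a connection form on $P^\delta$. By Theorem B and Lemma 2.1, $P^\delta$ has a transport $T$. Each plot of $P$ is locally of the form $pg$, with $p$ a plot of $P^\delta$ and $g$ a plot of $G$. Since $T_\gamma(pg)=(T_\gamma p)g$, the same maps $T_\gamma$ form a transport on $P$.

**There is no $G$-map $f:P\to E$.** Suppose there is one. By the choice of $A$, there are $a\ne b$ such that
$$f(u,a,e)=f(u,b,e)\qquad\text{for all }u\in U.$$
Call this common value $q(u)$. By (6), both
$$u\mapsto f(\iota_{ab}(u),e)=q(u)\qquad\text{and}\qquad u\mapsto f(\iota_{aa}(u),\varphi(u))=q(u)\varphi(u)$$
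are plots of $E$. Hence $\varphi=\delta(q,q\varphi)$ is a plot of $G$, a contradiction. ∎

Consequently, unless $G$ is indiscrete, no space $B$ admits a natural bijection between $[X,B]$ and the isomorphism classes of homotopy invariant bundles for all $X$. Such a bijection would be given by pulling back the bundle that corresponds to $\mathrm{id}_B$.

## 7. Proof of Theorem D

**Part 1.** Let $(Q,\eta_Q)$ be a disjoint union of representatives of all bundles with connection form whose base has at most $\kappa$ points. By Theorem B, the underlying bundles of the summands are exactly the summands of $Q_\kappa$, up to isomorphism and repetition. So $Q$ is homotopy invariant, and a bundle is of type $Q$ if and only if it is of type $Q_\kappa$. We may therefore take $E_\kappa G=E(Q)$ in Theorem A.

For a plot locally given by $z=\sum_{i\le N}t_iq_i[i]$, define
$$z^*\omega=\sum_{i\le N}t_i\;q_i^*\eta_Q .$$
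This does not depend on the presentation of $z$. Indeed, where $t_i>0$ the germ of $q_i$ is determined by $z$, and where $t_i=0$ the $i$-th term vanishes. The formula is smooth and compatible with reparametrization. Since $\sum t_i=1$, it satisfies (4).

Given $(P,\eta)$ over $X$ with $|X|\le\kappa$, identify it with a summand of $(Q,\eta_Q)$. Then $F(p)=p[1]$ satisfies $F^*\omega=\eta$.

Now suppose $F_0^*\omega=F_1^*\omega=\eta$. The homotopies of Lemma 4.2 change only the coefficients and the slots, and $\omega$ involves no derivatives of the coefficients. So $R^j_sF_j$ pulls $\omega$ back to $\mathrm{pr}_P^*\eta$. The middle homotopy pulls it back to
$$(1-\beta(s))\,\mathrm{pr}_P^*\eta+\beta(s)\,\mathrm{pr}_P^*\eta=\mathrm{pr}_P^*\eta.$$
Their concatenation is the required $H$.

**Part 2.** For $G=\mathbb R$, the connection of [MW, Theorem 4.9] is $\sum t_i\,dg_i$. On $\ell^2\times\mathbb R$ take the connection form $dg+\lambda$, where
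$$\lambda=\sum_{k\ge1}x_{2k-1}\,dx_{2k}.$$
Suppose it is a pullback of $\sum t_i\,dg_i$. Restricting to the zero section gives $\lambda=\sum t_i\,dg_i$ on $\ell^2$. Here the $t_i$ are smooth, only finitely many are nonzero at each point, and $g_i$ is smooth on $\{t_i>0\}$. This holds for the diffeology on $EG$ of either [MW] or [CW].

The D-topology of $\ell^2$ is its norm topology [KM, 4.11]. By Baire's theorem there are an integer $N$ and a nonempty open set on which $t_i=0$ for all $i>N$. Choose a point $x$ of this set at which the number of nonzero $t_i$ is maximal. Near $x$, the set $I=\{i:t_i>0\}$ is constant.

Restrict to the affine subspace through $x$ in the first $2N+2$ coordinate directions. Near $x$, the form $d\lambda=\sum_{i\in I}dt_i\wedge dg_i$ has rank at most $2N$. But on this subspace $d\lambda$ is the standard symplectic form, of rank $2N+2$. This is a contradiction. ∎

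## 8. An example: the irrational torus

Let $\Gamma=\mathbb Z+\alpha\mathbb Z$, with $\alpha$ irrational. For a homomorphism $\chi:\Gamma\to G$, let $P_\chi\to T_\alpha$ be the quotient of $\mathbb R\times G$ by the action $a\cdot(x,g)=(x+a,\chi(a)g)$.

**Corollary 8.1.** *For regular $G$, the homotopy invariant bundles over $T_\alpha$ are, up to isomorphism, exactly the bundles $P_\chi$. For $G=U(1)$, the set $[T_\alpha,B_1U(1)]$ is a point, whereas*
$$[T_\alpha,B_{\mathfrak c}U(1)]\;\cong\;\mathbb R/(\mathbb Z+\alpha\mathbb Z).$$

*Proof.* The form $\theta$ on $\mathbb R\times G$ is $\Gamma$-invariant. Two lifts of a plot of $P_\chi$ differ locally by a constant element of $\Gamma$, so $\theta$ descends to a connection form on $P_\chi$. By Theorem B, $P_\chi$ is homotopy invariant.

Conversely, a homotopy invariant bundle $P$ has a connection form $\omega$. Lift the projection $\mathbb R\to T_\alpha$ to a path $c$ in $P$. After replacing $c$ by $c\,k_{c,0}^{-1}$, we have $c^*\omega=0$. For $a\in\Gamma$, the path $c(\cdot+a)$ is another lift with this property. By (4) and regularity, $c(x)=c(x+a)\chi(a)$ for a constant $\chi(a)$. Then $\chi$ is a homomorphism, and $(x,g)\mapsto c(x)g$ induces an isomorphism $P_\chi\cong P$.

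Let $G=U(1)$. An isomorphism $P_\chi\cong P_{\chi'}$ amounts to a smooth map $h:\mathbb R\to U(1)$ with $h(x+a)\chi(a)=\chi'(a)h(x)$. The function $h'/h$ is then $\Gamma$-periodic, hence constant. So $P_\chi\cong P_{\chi'}$ if and only if $\chi'(a)=e^{2\pi i s a}\chi(a)$ for some $s\in\mathbb R$ and all $a\in\Gamma$. The isomorphism classes therefore form the set
$$\mathbb R^2\big/\big(\mathbb Z^2+\mathbb R(1,\alpha)\big)\cong\mathbb R/(\mathbb Z+\alpha\mathbb Z).$$
Only the trivial bundle over $T_\alpha$ is D-numerable. Both claims now follow from Theorem A. ∎
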